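# Homotopy Type and Homological Connectivity for the k-NN Distance Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the change in homotopy type at every critical level of the $k$-th nearest neighbor distance function. The point-set is arbitrary, and lies in $\mathbb R^d$ or, for small radii, in a closed Riemannian manifold. A non-degenerate critical point attaches cells of one dimension, while a degenerate one can attach a cone on any finite complex. We then find the lifetimes of the last cycles in the $k$-fold cover of a Poisson process. This proves a conjecture of Reani and Bobrowski on the threshold for homological connectivity, and gives the limiting probability in the critical window on every closed manifold. We also find the threshold and the limit law for the homology at a single radius.

## 1 Introduction

Let $M$ be $\mathbb R^d$ or a closed connected Riemannian $d$-manifold, and let $\mathcal P\subset M$ be a finite set with at least $k$ points. Write $d_p$ for the distance from $p$, and $B_r(p)$ for the open ball. The $k$-NN distance $d^{(k)}_{\mathcal P}(x)$ is the $k$-th smallest of the numbers $d_p(x)$, $p\in\mathcal P$. Its sub-level set
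$$B_r:=\{x\in M: d^{(k)}_{\mathcal P}(x)<r\}$$
is the $k$-fold cover, the region lying in at least $k$ of the balls $B_r(p)$.

For $k=1$, Morse theory for this function was developed in [6, 12], and Arnal [1] treated sets that are not in general position. For $k>1$, Edelsbrunner, Nikitenko and Osang [9] identified the critical steps of the order-$k$ Delaunay filtration. Reani and Bobrowski [16] then determined the total change in homology at each critical point. Their theorem assumes general position in $\mathbb R^d$, distinct critical values and field coefficients. It does not say which of the changes create cycles. We remove the three assumptions, replace homology by homotopy type, and give a local criterion for the creation and death of cycles.

The application proposed in [16] is *homological connectivity*, the stage after which $H_i(B_r)$ stays equal to $H_i(M)$. Take a Poisson process of rate $n$ and put $\Lambda=n\omega_dr^d$, where $\omega_d$ is the volume of the unit ball. For $k=1$, Bobrowski [5] found the threshold and the limit law on the flat torus. On general manifolds, Bobrowski and Oliveira [7] proved bounds that differ by $2\log\log n$. The top degree is the classical coverage problem [11, 14].

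For general $k$, Reani and Bobrowski [17, Section 3.4] found the threshold on the torus in degrees $d-1$ and $d$. For $i\le d-2$ they proved the upper bound $\log n+(i+k-1)\log\log n$. They conjectured that the threshold is
$$t_i:=\log n+(i+k-2)\log\log n .$$
We prove this on every closed manifold, together with the limit law. The case $(i,k)=(0,1)$ has to be excluded. It is ordinary graph connectivity, whose threshold on the torus is $2^{-d}\log n$ [15].

The obstacle noted in [17] is to count the critical points that destroy cycles. We avoid this count. Instead we show that each late uncovered region was star-shaped shortly before. Late cycles are therefore young, and it suffices to follow them from their births.

Several ingredients come from earlier work. We use Sheehy's multicover nerve [18], and we group simplexes by their smallest enclosing ball as Bauer and Edelsbrunner do [3]. Theorem 3 extends the arguments with isolated faces and an extra vertex used in [5] for $k=1$. Approximating small vacancies by a Poisson process of half-spaces is classical; see Hall [13].

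## 2 Main Results

We first set up notation and recall the result of [16]. Put $r_M=\infty$ if $M=\mathbb R^d$. Otherwise, fix $r_M>0$ so small that balls of radius at most $2r_M$ are strongly convex, and $d_p^2$ is smooth with positive definite Hessian on $B_{2r_M}(p)$. In Theorems 1–3 all radii lie in $(0,r_M)$. Homology has coefficients in $G$, which is $\mathbb Z$ or a field.

For $c\in M$ let $r_c=d^{(k)}_{\mathcal P}(c)$, and define
$$\mathcal P_c^{\mathcal I}=\{p\in\mathcal P:d_p(c)<r_c\},\qquad \mathcal P_c^\partial=\{p\in\mathcal P:d_p(c)=r_c\},\qquad \mathcal P_c=\mathcal P_c^{\mathcal I}\cup\mathcal P_c^\partial .$$
Let $u_p(c)$ be the unit tangent vector at $c$ pointing to $p$. We call $c$ *critical* if $0\in\operatorname{conv}\{u_p(c):p\in\mathcal P_c^\partial\}$. It is *non-degenerate* if no proper subset of $\mathcal P_c^\partial$ has this property. In that case its index and multiplicity are
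$$\mu_c=|\mathcal P_c|-k,\qquad \Delta_c=\binom{|\mathcal P_c^\partial|-1}{\mu_c}.$$

Under the three assumptions above, Theorem 2 of [16] says that passing $r_c$ raises $\beta_{\mu_c}$ by some $\Delta_c^+$ and lowers $\beta_{\mu_c-1}$ by some $\Delta_c^-$. Here $\Delta_c^++\Delta_c^-=\Delta_c$, and no other Betti number changes.

For any critical point, put $m_c=k-|\mathcal P_c^{\mathcal I}|\ge1$ and define the *lower link*
$$\operatorname{Lk}(c)=\{v\in T_cM:\ |v|=1,\ \langle v,u_p(c)\rangle>0\text{ for at least }m_c\text{ points }p\in\mathcal P_c^\partial\}.$$

**Theorem 1.** *Let $\mathcal P\subset M$ be any finite set.*

1. *If $[r,s)$ contains no critical value, then $B_r\hookrightarrow B_s$ is a homotopy equivalence.*
2. *For every $r$ and small $\epsilon>0$, the space $B_{r+\epsilon}$ is obtained from $B_r$, up to homotopy, by attaching a cone on $\operatorname{Lk}(c)$ for each critical point $c$ with $r_c=r$. In particular,*
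$$H_i(B_{r+\epsilon},B_r)\cong\bigoplus_{c:\,r_c=r}\tilde H_{i-1}(\operatorname{Lk}(c)).$$
3. *If $c$ is non-degenerate, then $\operatorname{Lk}(c)$ is homotopy equivalent to a wedge of $\Delta_c$ spheres of dimension $\mu_c-1$ (it is empty if $\mu_c=0$). Thus $c$ contributes $\Delta_c$ cells of dimension $\mu_c$.*

The theorem of [16] follows from the exact sequence of the pair. That paper uses closed balls. This makes no difference in $\mathbb R^d$, where the closed cover is a deformation retract of $B_{r+\epsilon}$ by semialgebraic triviality.

For $k=1$, a degenerate point still attaches at most one cell [1]. For general $k$, there is no restriction at all on the link.

**Theorem 2.** *For every non-empty finite simplicial complex $\Sigma$ there are $d$, $k$ and $\mathcal P\subset\mathbb R^d$ with a critical point $c$ such that $\operatorname{Lk}(c)\simeq\Sigma$.*

So a single critical point can change the homology in arbitrarily many degrees, and the change can involve torsion.

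Next, let $\rho(\sigma)$ be the radius of the smallest closed ball containing $\sigma$. For non-degenerate $c$, let $\Gamma_c\cong G^{\Delta_c}$ be its summand in $H_{\mu_c}(B_{r_c+\epsilon},B_{r_c})$. In general, $\Delta_c^-$ denotes the rank of the boundary map on $\Gamma_c$.

**Theorem 3.** *Let $c$ be a non-degenerate critical point. For $s>r_c$, consider the map $\Gamma_c\to H_{\mu_c}(B_s,B_{r_c})$.*

1. *The map is injective if $s\le\rho(\mathcal P_c^\partial\cup\{p\})$ for all $p\in\mathcal P\setminus\mathcal P_c$.*
2. *Suppose that some $p\in\mathcal P\setminus\mathcal P_c$ satisfies $\rho((\mathcal P_c\setminus\{a\})\cup\{p\})<r_c$ for all $a\in\mathcal P_c^\partial$. Then $\Delta_c^-=0$, and the map is zero for $s>\rho(\mathcal P_c\cup\{p\})$.*

We turn to the random cover. Let $M$ be closed, of volume $1$ and dimension $d\ge2$. Let $\mathcal P=\mathcal P_n$ be a Poisson process of rate $n$. Define the events
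$$\mathcal J_{i,r}=\{H_i(B_r)\to H_i(M)\text{ is an isomorphism}\},\qquad \mathcal H_{i,r}=\bigcap_{s\ge r}\mathcal J_{i,s}.$$

The limit laws involve three quantities.

- For $1\le q\le d$, let $a_q=q\,v_q/((q+1)!\,\omega_d^q)$. Here $v_q$ is the Lebesgue measure of the set of $(x_1,\dots,x_q)\in(\mathbb R^d)^q$ for which the simplex with vertices $0,x_1,\dots,x_q$ contains its circumcenter and has circumradius at most $1$. For example, $a_1=2^{d-1}$.
- For $q<d$, let $b_q$ be the mean length of the projection of a uniform unit vector of $\mathbb R^d$ onto a fixed subspace of dimension $d-q$.
- Let $\theta_0,\dots,\theta_d\in\mathbb S^{d-1}$ have joint density proportional to the volume of their convex hull, restricted to hulls containing $0$. Put $h_0=\dots=h_d=0$. Let $(h_p,\theta_p)_{p>d}$ be an independent Poisson process on $(0,\infty)\times\mathbb S^{d-1}$, whose intensity is Lebesgue measure times the uniform probability measure. Set
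$$T_a=\max_{x\in\mathbb R^d}\ \min_{p\ne a}\ \big(h_p-\langle\theta_p,x\rangle\big),\qquad 0\le a\le d.\tag{1}$$
Let $T_{(1)}\le\dots\le T_{(d+1)}$ be these positive numbers in increasing order.

In the following sums, $\max(1,i)\le q\le\min(d,i+k-1)$ and $j=i+k-1-q$. Put
$$A_i=\sum_q\frac{a_q}{j!},\qquad A_i'=\begin{cases}\dfrac{a_d\,(\mathbb E\,e^{T_{(i+1)}}-1)}{(i+k-1-d)!}& i+k>d,\\[2mm] 0& i+k\le d.\end{cases}$$

**Theorem 4.** *Fix $k\ge1$ and $\lambda\in\mathbb R$.*

1. *Let $0\le i\le d-2$ and $(i,k)\ne(0,1)$. Then $A_i'<\infty$, and for $\Lambda=t_i+\lambda$,*
$$\lim_{n\to\infty}\mathbb P(\mathcal H_{i,r})=\exp\big(-(A_i+A_i')e^{-\lambda}\big).$$
2. *Let $\Lambda=t_d+\lambda$ and $\xi=A_de^{-\lambda}$. If $M$ is $G$-orientable, then $\mathbb P(\mathcal H_{d,r})\to e^{-\xi}$ and $\mathbb P(\mathcal H_{d-1,r})\to(1+\xi)e^{-\xi}$. Otherwise $\mathcal H_{d,r}$ always holds, and $\mathbb P(\mathcal H_{d-1,r})\to e^{-\xi}$.*

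The event $\mathcal H_{i,r}$ is monotone in $r$. Hence, in part 1, its probability tends to $1$ if $\Lambda-t_i\to\infty$, and to $0$ if $\Lambda-t_i\to-\infty$. This is the conjecture of [17].

**Theorem 5.** *Let $0\le i\le d-2$ and $(i,k)\neq(0,1)$.*

1. *If $i+k>d$ and $\Lambda=t_i+\lambda$, then $\mathbb P(\mathcal J_{i,r})\to\exp(-A_i'e^{-\lambda})$.*
2. *If $i+k\le d$ and $\Lambda=t_i-\log\log n+\lambda$, then*
$$\mathbb P(\mathcal J_{i,r})\to\exp(-A_i''e^{-\lambda}),\qquad A_i''=\sum_q\frac{a_q}{j!\,d\,b_q^2}.$$

**Remark.** The difference between $\mathcal H_{i,r}$ and $\mathcal J_{i,r}$ was studied in [5] for $k=1$. The regime $i+k>d$ has no counterpart there. In this regime, some cycles live for a time comparable to the width of the critical window, and the two thresholds coincide.

## 3 The nerve of a k-fold cover

We identify a poset with its order complex. Two order-preserving maps $f\le g$ are homotopic. We use the following theorem of Sheehy [18], in the form proved in [8] and [4, Section 4].

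**Theorem 6.** *Let $(W_p)$ be a finite family of open subsets of a manifold, whose non-empty intersections are contractible, and let $m\ge1$. The set of points lying in at least $m$ of the $W_p$ is homotopy equivalent to the poset*
$$\Big\{\sigma:\ |\sigma|\ge m,\ \bigcap_{p\in\sigma}W_p\ne\emptyset\Big\}.$$
*For increasing families, the equivalence is given by a zigzag of maps commuting with the inclusions.*

Let $U$ be either $M$ or an open ball of radius less than $r_M$. Define
$$\rho_U(\sigma)=\min_{x\in\bar U}\max_{p\in\sigma}d_p(x),\qquad \mathcal K_r=\{\sigma\subset\mathcal P:|\sigma|\ge k,\ \rho_U(\sigma)<r\}.$$
Theorem 6 gives $U\cap B_r\simeq\mathcal K_r$, naturally in $r$.

**Lemma 7.** *Let $0<r<r_M$.*

1. *If $\rho_U(\sigma)\le r$, the minimum defining $\rho_U(\sigma)$ is attained at a unique point, called the center of $\sigma$.*
2. *If $c\in\bar U$, $\sigma\subset\bar B_r(c)$ and $\rho_U(\sigma)<r$, then $\rho_U(\sigma\cup(\mathcal P\cap B_r(c)))<r$.*
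3. *If $c\in U$ and $\sigma\subset\bar B_r(c)$, then $\rho_U(\sigma)<r$ if and only if $0\notin\operatorname{conv}\{u_p(c):p\in\sigma,\ d_p(c)=r\}$.*

*Proof.* By strict convexity of $d_p^2$, the midpoint of two minimizers would be better than both. This proves part 1.

If $\rho_U(\sigma)<r$, move from $c$ slightly along the geodesic to the center of $\sigma$. By convexity, each $d_p$ with $p\in\sigma$ and $d_p(c)=r$ has negative derivative in this direction. This proves part 2 and one implication in part 3. Conversely, if $0$ is not in the hull, some direction has positive inner product with all these $u_p(c)$. Moving in that direction decreases all these distances. ∎

## 4 Critical points and homotopy type

We prove Theorems 1 and 3 in a **local form**. Replace $B_r$ by $U\cap B_r$ and $\rho$ by $\rho_U$. Consider only critical points in $U$, and only radii with $\partial U\subset B_r$. Taking $U=M$ gives the stated results.

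*Proof of Theorem 1.* For small $\epsilon$, the poset $\mathcal K_{r+\epsilon}\setminus\mathcal K_r$ consists of the sets $\sigma$ with $|\sigma|\ge k$ and $\rho_U(\sigma)=r$. For each center $c$ of such a set, put
$$\mathcal Q_c=\{\sigma\subset\mathcal P\cap\bar B_r(c):|\sigma|\ge k\},\qquad \mathcal L_c=\mathcal Q_c\cap\mathcal K_r .$$
The poset $\mathcal Q_c$ has a largest element, so it is contractible. A chain of $\mathcal K_{r+\epsilon}$ that is not in $\mathcal K_r$ lies in $\mathcal Q_c$, where $c$ is the center of its top element. Uniqueness of centers gives $\mathcal Q_c\cap\mathcal Q_{c'}\subset\mathcal K_r$ for $c\ne c'$. Thus, up to homotopy, $\mathcal K_{r+\epsilon}$ is $\mathcal K_r$ with one cone attached along each $\mathcal L_c$.

Let $I=\mathcal P\cap B_r(c)$. By Lemma 7, the map $\sigma\mapsto\sigma\cup I$ sends $\mathcal L_c$ to itself. If $|I|\ge k$, the relations $\sigma\subset\sigma\cup I\supset I$ contract $\mathcal L_c$. Attaching the cone then does not change the homotopy type.

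If $|I|<k$, then $r_c=r$. Hence $c\notin\partial U$, and $c$ is critical by Lemma 7. Conversely, every critical point in $U$ with value $r$ is the center of $\mathcal P_c$, so it arises in this way. The map $\sigma\mapsto\sigma\cup I$ now shows that
$$\mathcal L_c\simeq\{\tau\subset\mathcal P_c^\partial:\ |\tau|\ge m_c,\ 0\notin\operatorname{conv}\{u_p(c):p\in\tau\}\}.\tag{2}$$
Theorem 6, applied to the open hemispheres centered at the $u_p(c)$, identifies this poset with $\operatorname{Lk}(c)$. Since $\mathcal K_r$ changes only finitely many times, parts 1 and 2 follow.

If $c$ is non-degenerate, the poset in (2) consists of all proper subsets of $\mathcal P_c^\partial$ of size at least $m_c$. Their complements are the non-empty subsets of size at most $\mu_c$. So $\mathcal L_c$ is equivalent to the $(\mu_c-1)$-skeleton of the simplex on $\mathcal P_c^\partial$. This skeleton is a wedge of $\Delta_c$ spheres. ∎

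*Proof of Theorem 2.* Let $\Sigma$ have vertex set $\{1,\dots,N\}$ and $J$ facets. After attaching a path, we may assume that the facets have no common vertex. In $\mathbb R^N$, take $J$ copies of each basis vector $e_l$. For each facet $\alpha$, also take the vector
$$w_\alpha=\frac1{2N}\sum_l e_l-\sum_{l\notin\alpha}e_l .$$
Let $k=NJ+1$. A subfamily with at least $k$ members omits at most $J-1$ vectors. It therefore contains a copy of every $e_l$ and at least one $w_\alpha$.

If the facets occurring in the subfamily share a vertex $l$, a positive vector close to $e_l$ has positive inner product with every member. Suppose they share no vertex. Given $x\ne0$ with non-negative coordinates, choose an occurring facet $\alpha$ that misses the index of a largest coordinate. Then $\langle w_\alpha,x\rangle<0$. So no $x\neq0$ has non-negative inner product with every member, and $0$ is interior to the convex hull.

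Both alternatives survive positive scaling and small perturbations. We may therefore replace the family by a set $\mathcal P$ of distinct unit vectors. The origin is then critical, with $m_0=k$. The poset (2) consists of the subfamilies of size at least $k$ whose facets share a vertex. Adding all copies of all the $e_l$ retracts it onto the face poset of the nerve of the facets. This nerve is homotopy equivalent to $\Sigma$. ∎

*Proof of Theorem 3.* We have $\Gamma_c=H_{\mu_c}(\mathcal Q_c,\mathcal L_c)$.

For part 1, let $\mathcal K_s'$ consist of the members of $\mathcal K_s$ that do not contain $\mathcal P_c^\partial$. It contains $\mathcal K_{r_c}$. By the assumption on $s$, all other members of $\mathcal K_s$ lie in $\mathcal Q_c$. Hence $\mathcal K_s=\mathcal K'_s\cup\mathcal Q_c$ as complexes, with intersection $\mathcal L_c$. The excision isomorphism $\Gamma_c\to H_{\mu_c}(\mathcal K_s,\mathcal K_s')$ factors through $H_{\mu_c}(\mathcal K_s,\mathcal K_{r_c})$, which proves injectivity.

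For part 2, put
$$\mathcal Q'=\{\sigma\subset\mathcal P_c\cup\{p\}:|\sigma|\ge k\},\qquad \mathcal L'=\{\sigma\in\mathcal Q':\mathcal P_c^\partial\not\subset\sigma\}.$$
By assumption, $\mathcal L_c\subset\mathcal L'\subset\mathcal K_{r_c}$. Adding $\mathcal P_c^{\mathcal I}\cup\{p\}$ retracts $\mathcal L'$ onto the poset of proper subsets of $\mathcal P_c^\partial$ of size at least $m_c-1$. This poset is contractible if $m_c=1$, and is the $\mu_c$-skeleton of a simplex otherwise. So $\mathcal L'$ is $(\mu_c-1)$-connected, and $H_{\mu_c}(\mathcal Q',\mathcal L')=0$. The boundary map on $\Gamma_c$ factors through this group. So does the map in the theorem, once $s>\rho_U(\mathcal P_c\cup\{p\})$. ∎

## 5 Critical points and the homology of the random cover

We measure radii on the scale of $\Lambda$. Put $f_p=n\omega_dd_p^{\,d}$, and let $F(x)$ be the $k$-th smallest of the $f_p(x)$. From now on, the *value* of a critical point $c$ is $F(c)$. Define
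$$B^s=\{F<s\},\qquad V_s=M\setminus B^s,\qquad L=\log n,\qquad r_n=\Big(\frac L{n\omega_d}\Big)^{1/d},\qquad \ell=\frac{r_n}{dL}.$$
Constants $C,\delta>0$ depend only on $M$ and $k$, and estimates hold for large $n$. We write whp for "with probability tending to $1$".

A non-degenerate critical point has *type* $(q,j)$ if $|\mathcal P_c^\partial|=q+1$ and $|\mathcal P_c^{\mathcal I}|=j$. Its index is $i=q+1+j-k$. Let $\Theta_q$ be the set of $(q+1)$-tuples of unit vectors that span a $q$-simplex with $0$ in its relative interior. It carries the finite measure $d\theta$ given by a uniform $q$-plane and $q+1$ uniform unit vectors in that plane.

**Lemma 8.** *Almost surely, all critical points with $0<r_c<r_M$ are non-degenerate. Let $\psi_q$ be the multiple of $\operatorname{Vol}(\theta)^{d-q+1}$ whose integral over $\Theta_q$ is $a_q$. Summing over the critical points of type $(q,j)$ with values in $[L/2,2L]$, we have for every measurable $g\ge0$*
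$$\mathbb E\sum_c g(c,\mathcal P_n)=n\int_M\int_{L/2}^{2L}\!\int_{\Theta_q}s^{q-1}\big(\psi_q(\theta)+o(1)\big)\,\mathbb E\big\{g(c,\mathcal P_n\cup X)\mathbf 1\{|\mathcal P_n\cap\mathcal B|=j\}\big\}\,d\theta\,ds\,dc .$$
*Here $\mathcal B=\{p:f_p(c)<s\}$, the set $X\subset\partial\mathcal B$ has directions $\theta$, and the $o(1)$ is uniform.*

The proof is in Appendix A. The expected number of points in $\mathcal B$ is $s+o(1)$. So the values of the critical points of type $(q,j)$ have intensity $O(e^{t_i-s})$ on $[L/2,2L]$, and intensity
$$(1+o(1))\,\frac{a_q}{j!}\,e^{t_i-s}\qquad\text{for }s=L+O(\log L).\tag{3}$$
The lemma also describes the *Palm distribution* at a critical point with given position, type and value. It consists of $X$, of $j$ independent uniform points in $\mathcal B$, and of a Poisson process outside $\mathcal B$.

We say that an open ball $U$ of radius less than $r_M$ *encloses at level $s$* if $\partial U\subset B^s$.

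**Lemma 9.** *Let $0\le i\le d-2$.*

1. *If $U$ encloses at level $s$, then $\tilde H_i(U\cap B^s)$ is a direct summand of $H_{i+1}(M,B^s)$. It is also a summand of $\tilde H_i(U'\cap B^s)$ for every ball $U'\supset U$ that encloses at level $s$.*
2. *Suppose that a family of balls enclosing at level $s$ covers $V_s$. Then $H_i(B^s)\to H_i(M)$ is an isomorphism if and only if $H_{i+1}(M,B^s)=0$. This holds if and only if $\tilde H_i(U\cap B^s)=0$ for all $U$ in the family.*
3. *Suppose that $U$ encloses at level $s$, that $F\le 2L$ on $U$, and that all critical points in $U$ are non-degenerate. If none of them has index $i$ and value in $[s,s')$, then $\tilde H_i(U\cap B^s)\to\tilde H_i(U\cap B^{s'})$ is onto.*

*Proof.* For compact $W$, write $H_a(M|W)=H_a(M,M\setminus W)$. These groups are additive over finite disjoint unions. If $U$ encloses, then $W=U\cap V_s$ is open and closed in $V_s$, and excision gives $H_{i+1}(M|W)\cong\tilde H_i(U\cap B^s)$. This proves part 1.

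For part 2, partition $V_s$ into finitely many open and closed pieces $W$, each inside a ball $U$ of the family. Additivity gives the second equivalence. For $a<d$, each map $H_a(M)\to H_a(M|W)$ factors through $H_a(M|\bar U)=0$. Therefore
$$0\to H_{i+1}(M,B^s)\to H_i(B^s)\to H_i(M)\to0$$
is exact, which gives the first equivalence.

Part 3 follows from the local form of Theorem 1, since no $i$-cell is attached. ∎

The next two propositions are proved in Section 6. The first says that late cycles were born recently.

**Proposition 10.** *Let $t=L+O(\log L)$. Whp $F\le2L$ on $M$, and $V_t$ is covered by balls enclosing at level $t$. Moreover, let $0\le i\le d-2$ and fix $K\ge0$.*

1. *Outside an event of probability $Ce^{t_i-t}e^{-\delta K}+o(1)$, the following holds for all $s\ge t$. If $H_{i+1}(M,B^s)\neq0$, then some ball $U$ of radius $o(r_n)$ encloses at level $s$, has $\tilde H_i(U\cap B^s)\ne0$, and contains a critical point $c$ of index $i$ with $F(c)<s$ and $|F(c)-t|<K$.*
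2. *Let $i+k\le d$. Outside an event of probability $CL^{-1}e^{t_i-t}e^{-\delta\sqrt K}+o(1)$, the same holds for $s=t$, with $|F(c)-t|<K/L$.*

The second proposition finds how long the cycles live. For a critical point $c$ of index $i$, define its *lifetime*
$$T_c=\sup\{s\in(0,L^{1/2}]:\ \tilde H_i(B_{r_n}(c)\cap B^{F(c)+s})\ne0\},\qquad \sup\emptyset=0.$$

**Proposition 11.** *Fix $K\ge1$. Consider the Palm distribution at a critical point $c$ of type $(q,j)$, index $i$ and value $L+O(\log L)$. Uniformly in the position and value, the following hold whp.*

1. *The set $V_{F(c)-K}\cap B_{10r_n}(c)$ lies in $B_{r_n/2}(c)$, and contains no other critical point of index at most $i$.*
2. *If $i\le d-2$, then $T_c>0$. For $s>0$, the group $\tilde H_i(B_{r_n}(c)\cap B^{F(c)+s})$ is non-zero exactly when $s\le T_c$.*

*Furthermore, let $i\le d-2$. If $q=d$, then $T_c$ converges in law to $T_{(i+1)}$. If $q<d$, then $LT_c$ converges in law to $w^2/(2d)$, where $w$ is exponential with rate $b_q$.*

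We call $c$ *good* if it satisfies conclusions 1 and 2.

**Lemma 12.** *Let $J$ be an interval of length at most $K$, within $O(\log L)$ of $L$, such that $\int_Je^{t_i-s}ds=O(1)$. Then whp all critical points of index $i$ with value in $J$ are good. Let $\Xi$ count those that satisfy a given condition on $(F(c),T_c)$. Then the total variation distance between $\Xi$ and $\mathrm{Poisson}(\mathbb E\,\Xi)$ tends to $0$.*

*Proof.* By (3) and Proposition 11, the expected number of such points that are not good is $o(1)$.

Partition $M$ into cells $Q$ of diameter at most $r_n$ and volume of order $r_n^d$, using the Voronoi cells of a maximal $(r_n/3)$-separated set. Let $I_Q$ indicate that $Q$ contains a point counted by $\Xi$. It depends only on the sample within distance $3r_n$ of $Q$. Call two cells neighbors if their distance is at most $6r_n$. Each cell has $O(1)$ neighbors, and $I_Q$ is independent of the family of indicators of its non-neighbors.

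By the Chen–Stein bound [2, Theorem 1], the distance from $\sum I_Q$ to the Poisson law with the same mean is at most
$$2\sum_{Q\sim Q'}\mathbb EI_Q\,\mathbb EI_{Q'}+2\sum_{Q\sim Q',\,Q\ne Q'}\mathbb E(I_QI_{Q'}),$$
where $\sim$ denotes neighbors. The first sum is $O(r_n^d)$, because $\mathbb EI_Q=O(r_n^d)$. Two counted points in equal or neighboring cells are within distance $8r_n$, so neither is good. Hence both the second sum and $\mathbb E(\Xi-\sum I_Q)$ are $o(1)$. ∎

*Proof of Theorem 4(1) and Theorem 5.* Write $t=\Lambda$. By Proposition 10 and Lemma 9, whp for all $s\geq t$, the map $H_i(B^s)\to H_i(M)$ is an isomorphism exactly when $H_{i+1}(M,B^s)=0$.

First let $t=t_i+\lambda$ and $J=(t-K,t+K)$. We claim that, outside an event of probability $Ce^{-\lambda-\delta K}+o(1)$, for all $s\ge t$,
$$H_{i+1}(M,B^s)\ne0\iff F(c)<s\le F(c)+T_c\ \text{ for some }c\text{ of index }i\text{ with }F(c)\in J.\tag{4}$$
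Whp all these points $c$ are good, so $B_{r_n}(c)$ encloses at every level above $F(c)$. Lemma 9(1) then gives the implication from right to left. Conversely, take $U$ and $c$ from Proposition 10(1). Since $U\subset B_{r_n}(c)$, Lemma 9(1) gives $\tilde H_i(B_{r_n}(c)\cap B^s)\ne0$. Hence $s\le F(c)+T_c$.

Thus $\mathcal H_{i,r}$ fails exactly when one of these points has $F(c)+T_c\ge t$. Let $T^{(q)}=0$ for $q<d$, and $T^{(d)}=T_{(i+1)}$. By (3) and Proposition 11, the expected number of such points converges to
$$e^{-\lambda}\sum_q\frac{a_q}{j!}\int_{-K}^Ke^{-s}\,\mathbb P(s+T^{(q)}\ge0)\,ds .$$
As $K\to\infty$, this increases to $e^{-\lambda}\sum_q a_q\,\mathbb E e^{T^{(q)}}/j!=(A_i+A_i')e^{-\lambda}$. Applying Lemma 12, and then letting $K\to\infty$, gives the limit in Theorem 4(1). Proposition 10(1) with $K=0$ shows that this limit is at least $1-Ce^{-\lambda}$. Taking $\lambda$ large proves $A_i'<\infty$.

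For Theorem 5(1), we use (4) with $s=t$. The integral now runs over $(-K,0)$, and the limit as $K\to\infty$ is $A_i'e^{-\lambda}$.

Finally, let $i+k\le d$ and $t=t_i-\log L+\lambda$. Take $J=(t-K/L,t+K/L)$. Proposition 10(2) gives (4) for $s=t$, outside an event of probability $Ce^{-\lambda-\delta\sqrt K}+o(1)$. Every type of index $i$ now has $q<d$. The expected number of points with $F(c)\in J$ and $F(c)<t\le F(c)+T_c$ converges to
$$e^{-\lambda}\sum_q\frac{a_q}{j!}\int_0^K\mathbb P\big(w^2/(2d)\ge s\big)\,ds .$$
Since $\mathbb Ew^2=2/b_q^2$, this tends to $A_i''e^{-\lambda}$ as $K\to\infty$. Lemma 12 completes the proof. ∎

*Proof of Theorem 4(2).* Let $t=t_d+\lambda$. Whp $F\le2L$, and by Lemma 8 whp every critical point with value at least $t$ has index $d$. Let $N$ be the number of these points. Those with value in $[t+K,2L]$ have expected number $O(e^{-\lambda-K})$. So Lemma 12 shows that $N$ converges in law to $\mathrm{Poisson}(\xi)$.

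By Theorem 1, $M$ is obtained from $B^t$ by attaching $N$ cells of dimension $d$. We get an exact sequence
$$0\to H_d(B^t)\to H_d(M)\to G^N\to H_{d-1}(B^t)\to H_{d-1}(M)\to0 .$$
If $M$ is $G$-orientable and $N\ge1$, then $H_d(M)=G\to G^N$ is split injective, as one sees by restricting to a point of $V_t$. In the orientable case, the inclusion is therefore an isomorphism in degree $d$ exactly when $N=0$, and in degree $d-1$ exactly when $N\le1$. In the non-orientable case $H_d(M)=0$, and the inclusion is an isomorphism in degree $d-1$ exactly when $N=0$. The same holds at later levels, where $N$ can only decrease. ∎

## 6 Additional proof elements

### 6.1 Geometric ingredients

In normal coordinates on a ball of radius $O(r_n)$, distances and volumes are Euclidean up to a factor $1+O(r_n^2)$. Since $Lr_n^2\to0$, this changes expected numbers of points in balls and sectors by only $o(1)$. In particular, for $f_p(z)\le2L$, the pairs $(f_p(z),u_p(z))$ form a Poisson process whose intensity is $1+O(r_n^2)$ times the product of Lebesgue measure and the uniform probability measure.

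We have $|\nabla f_p|=\ell^{-1}(f_p/L)^{1-1/d}$. Hence
$$\min(f_p,2L)\ \text{ and }\ \min(F,2L)\ \text{ are }(2/\ell)\text{-Lipschitz}.\tag{5}$$

Fix $z$, and put $g_p(x)=f_p(\exp_z(\ell x))$ and $u_p=u_p(z)$. The metric rescaled by $1/r_n$ converges smoothly to the Euclidean one, uniformly in $z$. So if $|f_p(z)-L|\le L^{1/2}$ and $|x|\le L^{1/2}$, then
$$\nabla g_p(0)=-\Big(\frac{f_p(z)}L\Big)^{1-1/d}u_p,\qquad \nabla^2g_p(x)=\frac{\mathrm{Id}+(d-2)u_pu_p^{\top}+o(1)}{dL}.\tag{6}$$
In particular, $\nabla g_p(x)=-u_p+O(L^{-1/2})$.

Let $t=L+O(\log L)$. Call $z$ *vacant* if $F(z)\ge t-2$. Let $D(z)$ be the least positive integer $D$ with the following property, or $\infty$ if there is none: for every unit vector $v$, at least $k$ points satisfy $f_p(z)\le t+D$ and $\langle v,u_p(z)\rangle\ge\frac12$.

**Lemma 13.** *Let $z$ be vacant, with $D=D(z)\le L^{1/4}$. There is $y\in[4D,\,4\cdot12^{k-1}D]$ such that the ball $U_z=B_{5y\ell}(z)$ encloses at level $t-y$, and $U_z\cap B^{t-y}\simeq\mathbb S^{d-1}$.*

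*Proof.* Consider the intervals $[t-11y,\,t-y+1]$ for $y=4\cdot12^aD$ and $0\le a<k$. These $k$ intervals are disjoint and lie below $t-2$. At most $k-1$ of the values $f_p(z)$ lie below $t-2$, so one interval contains none. Fix that $y$.

By (5), a point with $f_p(z)<t-11y$ has $f_p<t-y$ throughout $\bar U_z$. Every other point has $f_p(z)>t-y+1$. Suppose that such a point has $g_p<t-y$ somewhere on a radial segment $\{sv:0\le s\le5y\}$. Then (5) gives $f_p(z)<t+9y$, so (6) applies. The radial derivative of $g_p$ is below $-1/(5y)$ somewhere on the segment, and it varies by $O(y/L)=o(1/y)$. Hence $g_p$ decreases along the entire segment. It follows that $U_z\cap B^{t-y}$ is preserved by outward radial motion. It does not contain $z$.

For a unit vector $v$, consider the $k$ points in the definition of $D(z)$. Each either has $f_p<t-y$ on all of $\bar U_z$, or satisfies
$$g_p(5yv)\le t+D-5y\big(\tfrac12-o(1)\big)<t-y .$$
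So $\partial U_z\subset B^{t-y}$. Radial motion now retracts $U_z\cap B^{t-y}$ onto a collar of the boundary. ∎

### 6.2 Topological ingredients

Let $O\subset\mathbb R^d$ be an open ball, and let $(\varphi_p)$ be a finite family of at least $m$ affine functions. Let $\Phi$ be the $m$-th smallest of them, and put $\hat Y_s=O\cap\{\Phi<s\}$. We consider only levels $s$ with $\Phi<s$ on $\partial O$. Define the poset
$$\mathcal S_s=\Big\{S:\ |S|\le m-1,\ \max_{\bar O}\min_{p\notin S}\varphi_p\ge s\Big\},$$
and let $E_s=\{p:\{p\}\in\mathcal S_s\}$.

**Lemma 14.** *Let $0\le i\le d-2$.*

1. *If $\emptyset\in\mathcal S_s$ or $i+m\le d$, then $\tilde H_i(\hat Y_s)=0$.*
2. *Suppose that $\emptyset\notin\mathcal S_s$ and $i+m=d+1$. Then $\tilde H_i(\hat Y_s)\neq0$ exactly when $|E_s|\ge m$. For $s'>s$, the map $\tilde H_i(\hat Y_s)\to\tilde H_i(\hat Y_{s'})$ is onto.*

*Proof.* Put $l=d-1-i\ge1$. Alexander duality identifies $\tilde H_i(\hat Y_s)$ with the Čech cohomology $\check H^l(Z_s)$ of the compact set $Z_s=O\cap\{\Phi\ge s\}$. The sets $O\cap\{\Phi>s'\}$ with $s'\uparrow s$ form a neighborhood basis of $Z_s$. Each consists of the points lying in all but at most $m-1$ of the convex sets $O\cap\{\varphi_p>s'\}$. Applying Theorem 6 and taking complements of index sets gives
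$$\tilde H_i(\hat Y_s)\cong H^l(\mathcal S_s),$$
naturally in $s$. If $\emptyset\in\mathcal S_s$, this poset is a cone. Otherwise its dimension is at most $m-2$. This proves part 1.

In part 2 we have $l=m-2$. Every $l$-simplex is a chain starting at a singleton. So it lies in the subposet of sets that meet $E_s$, and restriction to this subposet is an isomorphism on $H^l$. The map $S\mapsto S\cap E_s$ retracts the subposet onto the $(m-2)$-skeleton of the simplex on $E_s$. The group $H^{m-2}$ of this skeleton is non-zero exactly when $|E_s|\ge m$. Restriction to a subcomplex is onto in the top degree. ∎

### 6.3 Proof of Proposition 10

Let $\mathcal Z$ be a maximal $\ell$-separated subset of $M$. It has $O(nL^{d-1})$ points. By (5), every point of $V_t$ is within distance $\ell$ of a vacant $z\in\mathcal Z$.

Fix finitely many congruent spherical caps, such that every set $\{u:\langle v,u\rangle\ge\frac12\}$ contains one of them. Suppose that $z$ is vacant and $D(z)\ge D\ge2$. Then for one of the caps $A$, the region
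$$W=\{p:f_p(z)<t-2\}\cup\{p:f_p(z)\le t+D-1,\ u_p(z)\in A\}$$
contains at most $2k$ sample points. For $D\le L^{1/4}+1$, its expected number of points is between $t+\delta D-O(1)$ and $2L$. For $D=1$, the same holds with $W$ equal to the first set alone.

The probability that some vacant $z\in\mathcal Z$ has $D(z)>L^{1/4}$ is therefore at most
$$CnL^{d-1+2k}e^{-t-\delta L^{1/4}}=o(1).$$
Assume that there is no such $z$. Then $F\le t+L^{1/4}$ on $\mathcal Z$, so $F\le2L$ on $M$. The balls $U_z$ of Lemma 13 cover $V_t$. This proves the first assertion.

*A counting estimate.* Fix a constant $C_1=C_1(k)$, an integer $D\le L^{1/4}$, and an interval $J\subset[t-C_1D,t+C_1D]$. Let $N(D,J)$ count the pairs $(z,c)$ such that

- $z\in\mathcal Z$ is vacant and $D(z)=D$;
- $c$ is a critical point of index $i$, within distance $C_1D\ell$ of $z$, with $F(c)\in J$.

We apply Lemma 8. Given $c$ and its value $s$, there are $O(D^d)$ choices of $z$ and of the cap. The ball $\mathcal B$ must contain exactly $j$ points, and $W\setminus\mathcal B$ must contain at most $2k$.

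Let $\nu$ be the expected number of points in $W\setminus\mathcal B$. By (5), $W\subset\{p:f_p(c)\le t+CD\}$, so $\nu=O(D)$. Also $s+\nu\ge t+\delta D-O(1)$. The two regions are disjoint, so the probability is at most $CL^jD^{2k}e^{-t-\delta D}$. Since $nL^{q-1+j}=e^{t_i}$, we obtain
$$\mathbb EN(D,J)\le C\,|J|\,e^{t_i-t}\,D^{d+2k}e^{-\delta D}.\tag{7}$$

*Part 1.* Suppose that $H_{i+1}(M,B^s)\ne0$ for some $s\ge t$. By Lemma 9(2), $\tilde H_i(U_z\cap B^s)\ne0$ for some vacant $z\in\mathcal Z$. On the other hand, $\tilde H_i(U_z\cap B^{t-y})=0$ by Lemma 13, since $i\le d-2$. By Lemma 9(3), $U_z$ contains a critical point $c$ of index $i$ with $t-y\le F(c)<s$.

We also have $F(c)\le F(z)+10y\le t+D(z)+10y$. For a suitable $C_1$, the pair $(z,c)$ is therefore counted by $N(D,[t-C_1D,t+C_1D])$, with $D=D(z)$. Summing (7) over $D\ge K/C_1$ shows that all such $D$ can be excluded, at a cost of $Ce^{t_i-t}e^{-\delta K}$ in probability, after decreasing $\delta$. For the remaining $D$ we have $|F(c)-t|<K$.

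*Part 2.* Take $z$ as above, with $s=t$. On $\bar U_z$, the points with $f_p(z)<t-11y$ have $f_p<t-y$. Those with $f_p(z)>t+11y$ have $f_p>t+y$. So at levels within $y$ of $t$, the cover in $\bar U_z$ is the $m$-fold cover by the remaining points, for some $1\le m\le k$.

Replace $g_p$, for each remaining point, by its first-order Taylor polynomial at $0$. By (6), the error is less than some $\epsilon=O(D(z)^2/L)$. In the notation of Section 6.2,
$$U_z\cap B^{t-2\epsilon}\subset\hat Y_{t-\epsilon}\subset U_z\cap B^t .$$
Since $i+m\le d$, the middle space has $\tilde H_i=0$ by Lemma 14. So the composite is zero on $\tilde H_i$, and is not onto. By Lemma 9(3), $U_z$ contains a critical point of index $i$ with value in $[t-C_2D(z)^2/L,\,t)$, for a constant $C_2$. Now apply (7) with $|J|=C_2D^2/L$, and sum over all $D$ with $C_2D^2\ge K$. ∎

### 6.4 Proof of Proposition 11

Put $X=\mathcal P_c^\partial$ and $m=k-j=q+1-i$. Fix a large $R$ and let $U=B_{R\ell}(c)$. We let $n\to\infty$ first, and then $R\to\infty$.

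*Step 1: no other vacancy is nearby.* Let $z\in\mathcal Z$ satisfy $d_c(z)\le11r_n$. Consider the part of $\{p:f_p(z)<F(c)-K-2\}$ outside $\mathcal B$. Its expected number of points is at least $\delta\,d_c(z)/\ell-K-3$. This follows from Section 6.1, because two Euclidean balls of radius $r$ with centers at distance $x=O(r)$ differ by a volume of order $r^{d-1}x$.

If $z$ is within distance $\ell$ of $V_{F(c)-K}$, this region has fewer than $k$ points. A union bound over $z$ shows that
$$V_{F(c)-K}\cap B_{10r_n}(c)\subset U,\tag{8}$$
except with probability $O\big(e^K\sum_{x\ge R-1}x^de^{-\delta x}\big)$. This tends to $0$ as $R\to\infty$. Under (8), excision allows us to compute $T_c$ from the spaces $Y_s=U\cap B^{F(c)+s}$.

*Step 2: the limiting configuration.* Whp the $j$ interior points have $f_p(c)<F(c)-L^{1/2}$. For the other points, put $h_p=f_p(c)-F(c)\ge0$ and $\theta_p=u_p(c)$.

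The pairs with $h_p\le4R$ converge in total variation to the corresponding part of a configuration $\eta$. It consists of $q+1$ pairs $(0,\theta_a)$, whose directions have density $\psi_q/a_q$, and an independent Poisson process as in (1). We couple these pairs with $\eta$ so that they agree whp, and argue for fixed $\eta$.

Put $\varphi_p(x)=h_p-\langle\theta_p,x\rangle$, and let $\Phi$ be the $m$-th smallest of these functions. Almost surely $\{\Phi\ge-1\}$ is bounded, and we take $R$ so large that it lies in $\{|x|<R\}$. On the ball $|x|\le R$, points with $h_p>4R$ do not affect $F$ or $\Phi$, since $|X|\ge m$. By (6),
$$\sup_{|x|\le R}\big|F(\exp_c(\ell x))-F(c)-\Phi(x)\big|\to0.\tag{9}$$

*Step 3: no other critical point of index at most $i$ lies in $U$.* Consider the sets of at most $d$ directions $\theta_p$, with $h_p\le 4R$, that do not include all of $X$. Almost surely each is linearly independent. So their convex hulls have distance at least some $\gamma>0$ from the origin.

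Let $c'=\exp_c(\ell x)\in U$ be critical, of type $(q',j')$ and index at most $i$. Put $X'=\mathcal P_{c'}^\partial$. The interior points of $c$ are interior for $c'$, so $j'\ge j$ and $q'\le q$. The points of $X'$ have $0\le h_p\le4R$. By (6), the convex hull of their directions $\theta_p$ is within $o(1)$ of the origin.

If $q'<d$, this forces $X'\supset X$. Hence $X'=X$, and $c'=c$ by uniqueness of centers.

If $q'=d$, then $q=d$ and $j'=j$, so $c$ and $c'$ have the same interior points. The convex hulls of the directions of $X$ and of $X'$ both contain the ball of radius $\gamma$ about the origin, since their boundaries avoid its interior. Suppose that $x\neq0$. Choose $a\in X$ with $\langle\theta_a,x\rangle\ge\gamma|x|$, and $p\in X'$ with $\langle\theta_p,x\rangle\le-\gamma|x|$. Then (6) gives
$$F(c')\le f_a(c')<F(c)\le f_p(c)<f_p(c')=F(c'),$$
a contradiction. Together with (8), this proves part 1.

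*Step 4: the cycles are born at $c$.* Let $i\le d-2$, and use Lemma 14 with $O=\{|x|<R\}$. For $s\le0$ we have $\emptyset\in\mathcal S_s$, as witnessed by $x=0$.

For $0\le a\le i$, the map $\tilde H_a(Y_{-1/2})\to\tilde H_a(Y_0)$ is onto by Step 3. By (9), it factors through $\tilde H_a(\hat Y_{-1/4})=0$. So $\tilde H_a(Y_0)=0$ for all $a\le i$, and
$$\tilde H_i(Y_s)\cong H_i(Y_s,Y_0)\qquad(s>0).$$
For small $s$, this group is $\Gamma_c\ne0$. By Step 3, $\Gamma_c$ maps onto it for every $s>0$. The homology is constant on the left-open intervals between critical values. So it is non-zero exactly on an interval $(0,T_c]$, with $T_c\le2R$ by (5). This proves part 2.

*Step 5: the lifetime for $q=d$.* Here $i+m=d+1$. A positive combination of the $\varphi_a$, $a\in X$, vanishes identically. So for $s>0$ we have $\emptyset\notin\mathcal S_s$ and $E_s=\{a\in X:T_a\ge s\}$, with $T_a$ as in (1). Thus $|E_s|\ge m$ exactly when $s\le T:=T_{(i+1)}$.

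Let $0<\epsilon<T/2$. For large $n$, (9) gives
$$\hat Y_{T-2\epsilon}\subset Y_{T-\epsilon}\subset\hat Y_T,\qquad Y_\epsilon\subset\hat Y_{T+\epsilon}\subset Y_{T+2\epsilon}.$$
By Lemma 14, the first composite is non-zero on $\tilde H_i$. The second is zero, and it is also onto by Step 4. Hence $T-\epsilon\le T_c\le T+2\epsilon$, and $T_c\to T$.

*Step 6: the lifetime for $q<d$.* Let $\theta_p^\perp$ be the component of $\theta_p$ orthogonal to the span of the directions of $X$. Put
$$w=\min_{p\notin X}\frac{h_p}{|\theta_p^\perp|},$$
attained at $p^*$. The number of points with $h_p\le x|\theta_p^\perp|$ is Poisson with mean $b_qx$. So $w$ is exponential with rate $b_q$.

For each $a\in X$, the directions of $(X\setminus\{a\})\cup\{p^*\}$ are almost surely linearly independent. So their functions $\varphi_p$ are simultaneously negative at some point. Take $R>w+1$ so large that these points lie in $O$. For large $n$, the point $p^*$ then satisfies the hypothesis of Theorem 3(2) in its local form. Writing $s(\sigma)=\min_{\bar U}\max_{p\in\sigma}f_p-F(c)$, Theorem 3 and Step 4 give
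$$\min_{p\notin\mathcal P_c}s(X\cup\{p\})\le T_c\le s(\mathcal P_c\cup\{p^*\}).$$

For the upper bound, take $x$ of length $w+\epsilon$ in the direction of $\theta_{p^*}^\perp$. At this point, $p^*$ and the interior points have $g_p(x)<F(c)$. By (6), each $a\in X$ has
$$g_a(x)-F(c)=\frac{|x|^2+o(1)}{2dL}.$$
So $\limsup LT_c\le w^2/(2d)$.

For the lower bound, suppose that $|x|\le R$, and that all points of $X\cup\{p\}$ have value at most $F(c)+O(1/L)$ at $x$. Then $\varphi_a(x)\le o(1)$ for all $a\in X$. So the component of $x$ in the span of their directions is $o(1)$. Also $\varphi_p(x)\le o(1)$, which forces $|x|\ge w-o(1)$. Average the Taylor expansions of the $g_a$ with the barycentric coordinates of the origin as weights. The linear terms cancel, and (6) gives
$$\max_{a\in X}g_a(x)-F(c)\ge\frac{w^2-o(1)}{2dL}.$$
Hence $LT_c\to w^2/(2d)$. ∎

## 7 Discussion

The change in homotopy type at a critical level of the $k$-NN distance is governed by multiple covers of the tangent sphere by hemispheres. This description needs no genericity assumption, and by Theorem 2 it allows every finite homotopy type.

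For a Poisson sample, the last cycles in degree $i\le d-2$ are born at isolated critical points of index $i$. Their lifetimes, measured in $\Lambda$, are of order $1/\log n$ when at most $d$ sample points lie on the critical sphere. They are of order $1$ when $d+1$ points do. The second case occurs exactly when $i+k>d$, and this explains the two regimes of Theorem 5.

Some questions remain. Theorem 3 gives only a sufficient condition for $\Delta_c^-=0$, since in general the signs depend on the global cover. We have no closed form for $\mathbb Ee^{T_{(i+1)}}$. Manifolds with boundary and non-uniform densities are not treated here.

## Appendix A. Proof of Lemma 8

Let $c$ be critical, and choose a minimal $X\subset\mathcal P_c^\partial$ whose directions have $0$ in their convex hull. By Carathéodory's theorem, $|X|\le d+1$. By Lemma 7, the smallest ball containing $X$ is $\bar B_{r_c}(c)$. Spheres have zero volume. So by the Mecke formula, almost surely no further sample point lies on the boundary of the smallest ball of such a set. Thus $X=\mathcal P_c^\partial$, and $c$ is non-degenerate.

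For the expectation, the Mecke formula turns the sum over $(q+1)$-subsets into an integral over $M^{q+1}$, with the factor $n^{q+1}/(q+1)!$. We change variables by
$$(c,\rho,\theta)\mapsto(\exp_c(\rho\theta_0),\dots,\exp_c(\rho\theta_q)).$$
This map is injective for $\theta\in\Theta_q$ and $\rho<r_M$, by uniqueness of centers. In $\mathbb R^d$, the Blaschke–Petkantschin formula ([10]; [5, Lemma C.1]) says that its Jacobian is a constant times $\rho^{dq-1}\operatorname{Vol}(\theta)^{d-q+1}$.

On $M$, the metric rescaled by $1/\rho$ converges smoothly to the Euclidean metric in normal coordinates, uniformly in $c$. The space of all $q$-planes with $q+1$ unit vectors in them is compact. Hence the Jacobian divided by $\rho^{dq-1}$ converges uniformly to its Euclidean value; compare [7]. Substituting $s=n\omega_d\rho^d$ gives the stated formula, with $\psi_q$ a multiple of $\operatorname{Vol}(\theta)^{d-q+1}$.

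It remains to identify the integral of $\psi_q$. In $\mathbb R^d$, count the $(q+1)$-subsets that contain their circumcenter in their convex hull and have circumradius at most $\rho$. Their expected number per unit volume is
$$\frac{n^{q+1}\rho^{dq}\,v_q}{(q+1)!}=\frac{a_q\,n\,s^q}{q}.$$
The change of variables gives $(ns^q/q)\int\psi_q$ for the same quantity. Therefore $\int\psi_q=a_q$. ∎
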